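\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\LL{{\mathbb L}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\ii{{\mathbf i}}
\def\bangle#1{\langle #1 \rangle}
\def\Cl{\operatorname{Cl}}
\def\ord{\operatorname{ord}}
\def\Div{\operatorname{div}}

\begin{document}

\title{On Cox rings of Chow quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

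\begin{abstract}
We determine the Cox ring of the normalized Chow quotient for every
$\KK^*$-action on a flag variety $G/P$. All these rings are obtained from a
single presentation of the Cox ring of $G/P$ by inserting explicit monomials.
Moreover, we show that Chow quotients by torus actions of complexity at most
two preserve the Mori dream space property, and that this fails in complexity
three and for a $\KK^*$-action on a smooth spherical Fano variety.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus act on a normal projective variety $X$ over an algebraically closed
field $\KK$ of characteristic zero. The general orbit closures are points of a
Chow variety. Closing up this set and normalizing gives a canonical projective
model $Y$ of the field of invariants, the normalized Chow quotient~\cite{KSZ}.
Several classical parameter spaces arise in this way from flag varieties:
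$\overline{M}_{0,n}$, see~\cite{Kap}, and, already for $\KK^*$-actions, the
spaces of complete collineations, quadrics and skew forms, see~\cite{Th}.
B\"aker, Hausen and Keicher~\cite{BHK} posed the following.

\begin{problem}\label{prob}
Let $X$ be a Mori dream space, that is, let its Cox ring $\cR(X)$ be finitely
generated.
\begin{enumerate}
\item[(i)] Does the same hold for $Y$?
\item[(ii)] If so, what is the ring $\cR(Y)$?
\end{enumerate}
\end{problem}

For $\KK^*$-actions on smooth quadrics, they answered~(i) positively and
solved~(ii) under an assumption on the weights. For higher dimensional tori,
(i) fails even on Grassmannians~\cite{CT}; by now, $\overline{M}_{0,n}$ is
known to be a Mori dream space only for $n \le 6$, see~\cite{Mul,Bra}. For
special $\KK^*$-actions on flag varieties, the singularities, the boundary and
the nef cone of $Y$ are studied in~\cite{ORSW,OS,Kn}. The Cox rings of the
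spaces of complete forms are covered by Brion's work on wonderful
varieties~\cite{Bri}.

We solve Problem~\ref{prob}~(ii) for all $\KK^*$-actions on all flag varieties.
Write $X = G/P$ with $G$ semisimple and simply connected. Fix a Borel subgroup
$B \subseteq P$ and a maximal torus in $B$. Let $W$ be the Weyl group, $U$ and
$U^-$ the unipotent radicals of $B$ and its opposite, and
$x_i \colon \KK \to U$, $y_i \colon \KK \to U^-$ the root subgroups of the
simple root $\alpha_i$ and its negative. Choosing $G$ and $B$ suitably, we may
assume that the action, always supposed to be nontrivial, is given by a
dominant coweight $\lambda$.

The first set of data does not involve $\lambda$. Let $\cB$ be the dual
canonical basis of $\KK[U^-]$. For a reduced word $\ii = (i_1,\ldots,i_N)$ of
the longest element $w_0 \in W$, set
$y_\ii(t) := y_{i_N}(t_N) \cdots y_{i_1}(t_1)$. The \emph{string}
$a_\ii(b) = (a_1,\ldots,a_N)$ of $b \in \cB$ is the lexicographically largest
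exponent of the polynomial $b(y_\ii(t))$. Explicit combinatorial descriptions of
the strings are given in~\cite{Lit,BZ}. Set
$$
\beta_w(b) \ := \ a_1\alpha_{i_1} + \ldots + a_\ell\alpha_{i_\ell}
\qquad \text{for } w = s_{i_\ell} \cdots s_{i_1}.
$$
This depends only on $w$ and $b$. Write
$\beta_{s_i}(b) = \varepsilon_i(b)\alpha_i$. A pair $(b,\mu)$, where $\mu$ is a
character of $P$, is \emph{admissible} if
$\varepsilon_i(b) \le \bangle{\mu,\alpha_i^\vee}$ holds for all $i$. An
admissible pair with $\mu \ne 0$ is \emph{indecomposable} if there are no
admissible pairs $(b',\mu')$, $(b'',\mu'')$ with $\mu',\mu'' \ne 0$ and
$$
\mu \ = \ \mu' + \mu'', \qquad
\beta_w(b) \ = \ \beta_w(b') + \beta_w(b'') \quad \text{for all } w \in W.
$$

The second set of data comes from the action. Let $F_1,\ldots,F_l$ be those
components of the fixed point set along which the tangent space of $X$ has at
least two positive and at least two negative weights, counted with
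multiplicity. Choose $w_j \in W$ with $w_jP \in F_j$. Let $d_j$ be the least
common multiple of the gcd of the positive and the gcd of the negative weights
at $F_j$.

\begin{theorem}\label{mainthm1}
For $X = G/P$, there are only finitely many indecomposable pairs
$(b_1,\mu_1),\ldots,(b_r,\mu_r)$, and there is a presentation
$$
\cR(X) \ = \ \KK[T_1,\ldots,T_r] \, / \, \bangle{g_1,\ldots,g_s}
$$
such that the following holds for every $\lambda$. Let $A$ be the
$l \times r$ matrix with entries
$A_{jk} := \bangle{\beta_{w_j}(b_k),\lambda}$. For each relation
$g = \sum c_\nu T^\nu$ among the $g_i$ set
$$
\tilde g \ := \ \sum c_\nu T^\nu S^{\eta(\nu)},
\qquad
\eta(\nu)_j \ := \ \frac{1}{d_j}
\Bigl( \max_{c_{\nu'} \ne 0} (A\nu')_j - (A\nu)_j \Bigr).
$$
Then the $\eta(\nu)_j$ are integers, and the Cox ring of the normalized Chow
quotient $Y$ is a Veronese subalgebra of
$$
\cA \ := \ \KK[T_1,\ldots,T_r,S_1,\ldots,S_l]
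\, / \, \bangle{\tilde g_1,\ldots,\tilde g_s},
$$
graded by $\deg T_k = (\mu_k, \bangle{\beta_{w_0}(b_k),\lambda}, A_{*k})$ and
$\deg S_j = (0,0,d_je_j)$. If $\KK^*$ acts freely in codimension one and its
fixed point set is of codimension at least three, then $\cR(Y) = \cA$ holds.
\end{theorem}

The Veronese subalgebra needed in the remaining cases is specified in the proof
of Proposition~\ref{prop:cox}. In all cases, $\cR(Y)$ degenerates to a normal
toric ring, and the sections of any divisor on $Y$ are counted by the lattice
points of a polytope; see Corollary~\ref{cor:toric}.

For general $G/P$, we do not give the $g_i$ in closed form. We do so for the
minuscule varieties, which comprise the Grassmannians, the spinor varieties and
the even dimensional quadrics. Here, the Pl\"ucker coordinates and the fixed
points of the maximal torus are both indexed by the order ideals of a poset
$\Lambda$ whose elements $h$ are labelled by simple roots $\alpha_h$. For a
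Grassmannian, these ideals are the Young diagrams inside a rectangle.

\begin{theorem}\label{mainthm2}
Let $X$ be minuscule and let $J_j \subseteq \Lambda$ be the ideal belonging to
$w_jP$. Then $\cA$ arises by the rule of Theorem~\ref{mainthm1} from the
Pl\"ucker coordinates $T_I$, their quadratic straightening relations and the
matrix with entries
$$
A_{jI} \ = \ \sum_{h \in I \cap J_j} \bangle{\alpha_h,\lambda}.
$$
\end{theorem}

Odd dimensional quadrics are treated in Remark~\ref{rem:quadric}. Thus $\cA$ is
a hypersurface ring for every $\KK^*$-action on a smooth quadric, with no
assumption on the weights as in~\cite[Thm.~1.3]{BHK}.

We come to Problem~\ref{prob}~(i). Combining~\cite{CT}
with~\cite[Thm.~2.8]{BHK}, one sees that it fails for some $\KK^*$-action on
some iterated quotient of a Grassmannian. Our last result gives the exact
threshold in terms of the complexity, i.e.~the codimension of the general
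orbit. It also shows that finite generation does not extend from flag varieties
to spherical varieties.

\begin{theorem}\label{mainthm3}
For every torus action of complexity at most two on a Mori dream space, the
normalized Chow quotient is a Mori dream space. There are $\KK^*$-actions whose
normalized Chow quotient is not a Mori dream space on
\begin{enumerate}
\item[(i)] a smooth Mori dream space of dimension four,
\item[(ii)] the smooth spherical Fano variety $X' \times X'$, where $X'$ is the
blow-up of $\PP_1 \times \PP_1 \times \PP_1$ along the curve $x=y$, $z=0$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:val} expresses $\cR(Y)$ as a Rees algebra with respect to
several valuations. To control such an algebra, one needs a basis adapted to
all the valuations at once. For flag varieties, we construct it in
Section~\ref{sec:bases}. The three theorems are then proved in
Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3}.

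\tableofcontents

\section{Chow quotients and valuations}\label{sec:val}

In this section, $\KK^*$ acts nontrivially on a smooth projective variety $X$
of dimension~$n$, and $Y$ is the normalized Chow quotient. We compare the prime
divisors of $X$ and $Y$ and deduce a general description of $\cR(Y)$. We say
that a valuation of $\KK(X)$ \emph{induces} the prime divisor $E \subseteq Y$
\emph{with multiplicity} $d>0$ if it restricts to $d \cdot \ord_E$ on $\KK(Y)$.
Prime divisors of $X$ are identified with their valuations.

\begin{construction}\label{constr:chain}
Embed $X$ equivariantly into a projective space with coordinates of weights
$\zeta_j$. Let $\nu$ be a discrete valuation of $\KK(Y)$ over $\KK$. Extend it
to a large algebraically closed field $\LL \supseteq \KK(X)$, and let
$\xi \in X(\LL)$ be the generic point. The cycle belonging to the center of
$\nu$ on $Y$ is the reduction of the closure of $\LL^* \cdot \xi$.

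The nonzero coordinates of the reduction of $c \cdot \xi$ are those for which
$\nu(\xi_j) + \zeta_j\nu(c)$ is minimal. Letting $\nu(c)$ vary, we see that the
support of the cycle is the closure of a sequence of one-dimensional orbits. It
leads from the source of $X$ to the sink, and the limit at $\infty$ of each
orbit is the limit at $0$ of the next. We call it the \emph{chain} of $\nu$.

The map from $Y$ to the Chow variety is finite, and only finitely many
effective cycles of given degree share a support. Hence the dimension of the
center of $\nu$ is the \emph{number of parameters} of the chain, i.e.~the
transcendence degree of its field of definition over $\KK$.
\end{construction}

A \emph{linear chart} is an open invariant subset $\Omega \cong \KK^n$ of $X$
with coordinates $x_i$ of weight $a_i > 0$, $y_j$ of weight $-b_j < 0$ and
$z_k$ of weight zero, where there is at least one $x_i$ and at least one $y_j$.
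Let $v_\Omega$ be the monomial valuation with
$$
v_\Omega(x_i) \ = \ a_i, \qquad v_\Omega(y_j) \ = \ v_\Omega(z_k) \ = \ 0.
$$

\begin{lemma}\label{lem:div}
Let $D \subseteq X$ be an invariant prime divisor and $\Omega \subseteq X$ a
linear chart.
\begin{enumerate}
\item[(i)]
If $D$ is pointwise fixed, then $\ord_D$ is trivial on $\KK(Y)$. Otherwise, $D$
induces a prime divisor of $Y$, namely the only one whose chain contains the
generic orbit of $D$. The multiplicity is one if $\KK^*$ acts freely at a
general point of $D$.
\item[(ii)]
The valuation $v_\Omega$ induces a prime divisor $E_\Omega$ with multiplicity
$\operatorname{lcm}(\gcd(a_i),\gcd(b_j))$. Its chain contains the generic
orbits of $V(x)$ and $V(y)$.
\item[(iii)]
If the chain of a prime divisor $E \subseteq Y$ consists of two orbits whose
common limit point lies in $\Omega$, then $E = E_\Omega$ holds.
\end{enumerate}
\end{lemma}

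\begin{proof}
We prove~(i). If $D$ is pointwise fixed, then the order along $D$ of a
semi-invariant function is proportional to its weight. Otherwise, the chain of
the restriction of $\ord_D$ contains the generic orbit of $D$. So the
restriction is nontrivial and its center has dimension $n-2$. Conversely, let
the chain of $\nu = \ord_E$ contain this orbit. Then some $c \cdot \xi$ reduces
to the generic point of $D$, and $f \mapsto \nu(f(c \cdot \xi))$ is a multiple
of $\ord_D$ extending $\nu$. Where the action is free, the quotient map is
locally a principal bundle, which gives the last statement.

We prove~(ii). The pairs of nontrivial orbits in $V(x)$ and $V(y)$ with a
common limit point form an irreducible variety of dimension $n-2$, the product
of two weighted projective spaces and an affine space. With respect to
$v_\Omega$, the reductions of $\xi$ and of $c \cdot \xi$, where $c$ has value
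$-1$, define the generic such pair. Thus the center of $v_\Omega$ on $Y$ is a
divisor. The values of $v_\Omega$ on the lattice $M$ of invariant Laurent
monomials form the group $\gcd(a_i)\ZZ \cap \gcd(b_j)\ZZ$.

In~(iii), the two orbits form a pair as just considered. It has $n-2$
parameters and hence is the generic one. The invariant monomials in $(x,z)$ and
those in $(y,z)$ generate a sublattice $M' \subseteq M$ of corank one. We
obtain that $\ord_E$ vanishes on $M'$ and that the residues of a basis of $M'$
are algebraically independent. Moreover, $\ord_E(x_1^{b_1}y_1^{a_1})$ is
positive. Hence $\ord_E$ is a monomial valuation of $\KK(Y) = \KK(M)$, and it
is a positive multiple of the restriction of $v_\Omega$.
\end{proof}

Now assume that $\Cl(X)$ is finitely generated and free. Then $R := \cR(X)$ is
factorial with only constant units~\cite{ADHL}. Lifting the action grades $R$
by $K := \Cl(X) \oplus \ZZ$, and $\KK(Y)$ is the field of homogeneous fractions
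of degree zero. Let $E_1,\ldots,E_l$ be the prime divisors of $Y$ that are not
induced by divisors of $X$. Suppose that $v_j$ is a $\ZZ$-valued valuation of
the quotient field of $R$ restricting to $d_j \ord_{E_j}$ on $\KK(Y)$, where
$d_j > 0$.

\begin{proposition}\label{prop:cox}
Let $\cA \subseteq R[Z_1^{\pm 1},\ldots,Z_l^{\pm 1}]$ be spanned by the $fZ^m$
with $f \in R$ homogeneous and $m_j + v_j(f) \in d_j\ZZ_{\ge 0}$ for all $j$.
Then $\cR(Y)$ is a Veronese subalgebra of the $(K \oplus \ZZ^l)$-graded algebra
$\cA$. It equals $\cA$ if the invariant prime divisors of $X$ induce pairwise
different divisors of $Y$, each with multiplicity one.
\end{proposition}

\begin{proof}
The class of $v_j(f)$ modulo $d_j$ depends only on the degree of $f$. Let
$\mathcal H$ be the group of all $g = fZ^m$, where $f \ne 0$ is a homogeneous
fraction and $d_j$ divides $m_j + v_j(f)$ for all $j$. Set
$$
\Div(g) \ := \ \sum_D \ord_D(f) \, D \ + \ \sum_j \frac{m_j+v_j(f)}{d_j} \, E_j,
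$$
where $D$ runs through the invariant prime divisors of $X$. As $R$ is
factorial, $\Div$ identifies $\mathcal H/\KK^*$ with the free abelian group on
the $D$ and the $E_j$. The nonzero homogeneous elements of $\cA$ are the
$g \in \mathcal H$ with $\Div(g) \ge 0$.

Set $q^*E_j := E_j$. For any other prime divisor $E \subseteq Y$, let $q^*E$ be
the sum of all $D$ inducing $E$, taken with their multiplicities. A Weil
divisor $C$ on $Y$ is effective if and only if $q^*C$ is, and we have
$\Div(h) = q^*\Div_Y(h)$ for $h \in \KK(Y)^*$. Choose $g_C \in \mathcal H$ with
$\Div(g_C) = q^*C$. Then there is an isomorphism
$$
\Gamma(Y,\mathcal O(C)) \ \to \ \cA_{\deg g_C}, \qquad h \ \mapsto \ hg_C.
$$
Moreover, $\deg g_C = 0$ holds precisely for principal $C$. Thus
$C \mapsto \deg g_C$ embeds $\Cl(Y)$ into $K \oplus \ZZ^l$. In particular,
$\Cl(Y)$ is free. Lift it to a group of divisors and choose the $g_C$
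multiplicatively on this group. This identifies $\cR(Y)$ with the Veronese
subalgebra given by the image of $\Cl(Y)$. Under the last assumption, $q^*$ is
surjective, and so this subalgebra is all of $\cA$.
\end{proof}

\section{Adapted bases}\label{sec:bases}

We construct a basis of $\KK[U^-]$ which is compatible with all the valuations
needed later. By a \emph{degree function} we mean the negative of a valuation.
A linearly independent family $(f_k)$ is \emph{adapted} to a degree function
$\delta$ if $\delta(\sum c_kf_k)$ is always the maximum of the $\delta(f_k)$
with $c_k \ne 0$. In this section we pass to the adjoint group, so that a
coweight $\lambda$ is a one-parameter subgroup $\tau \mapsto \tau^\lambda$. For
$w \in W$ and dominant $\lambda$ set
$$
\delta_{w,\lambda}(f) \ := \ -\ord_{\tau = 0} f(u \, \tau^\lambda y \, \tau^{-\lambda}),
\qquad
u \in U^- \text{ and } y \in U^- \cap BwB \text{ generic}.
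$$

\begin{theorem}\label{thm:basis}
There is a basis $(f_b)_{b \in \cB}$ of weight vectors of $\KK[U^-]$ with the
following properties.
\begin{enumerate}
\item[(i)]
For every $\ii$, the lexicographically largest exponent of $f_b(y_\ii(t))$ is
$a_\ii(b)$.
\item[(ii)]
The basis is adapted to all $\delta_{w,\lambda}$, and
$\delta_{w,\lambda}(f_b) = \bangle{\beta_w(b),\lambda}$ holds.
\end{enumerate}
\end{theorem}

This is closely related to the pointedness of the dual canonical basis in
cluster coordinates, due to Kashiwara and Kim~\cite{KaKi} and Qin~\cite{Qin};
see~\cite{FO} for the connection with strings. Bases adapted to many valuations
on log Calabi--Yau varieties are also constructed in~\cite{CMMM,BL}. We give a
direct proof, using the standard Frobenius splitting of $G/B$,
compare~\cite{BK}.

We need the following known facts. The map $a_\ii$ is a bijection from $\cB$
onto the set of lattice points of a rational polyhedral cone, and the
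transition maps for different words are piecewise linear, with finitely many
rational cones as domains of linearity; see~\cite{Lit,BZ} and, for strings as
leading exponents,~\cite{Kav}. For $w = s_{i_\ell} \cdots s_{i_1}$, the product
$y_{i_\ell}(t_\ell) \cdots y_{i_1}(t_1)$ embeds $(\KK^*)^\ell$ as a dense open
subset of $U^- \cap BwB$. In particular, each $y_\ii$ is a torus chart of
$U^\circ := U^- \cap Bw_0B$. The form
$\omega = \bigwedge dt_k/t_k$ is regular on $U^\circ$ and, up to sign,
independent of $\ii$, see~\cite[Sec.~7]{Rie}.

By means of $u \mapsto u^{-1}B$, we regard $U^\circ$ as an open subset of the
affine space $C := Bw_0B/B$. Every word $\ii$ gives homogeneous coordinates
$z_1,\ldots,z_N$ on $C$ via
$$
x_{i_1}(z_1)\dot s_{i_1} \cdots x_{i_N}(z_N)\dot s_{i_N}B.
$$
The complement of $U^\circ$ in $G/B$ is a reduced anticanonical divisor, and
the logarithmic form $\omega$ has at most simple poles along it. So the divisor
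of $\omega$ is exactly its negative. On $C$ we thus have $\omega = dz/\Delta$,
where $\Delta \in \KK[C]$ is a weight vector with zero set
$C \setminus U^\circ$. Being a unit on $U^\circ$, it is a Laurent monomial in
every chart. For $m \in \ZZ^N$, let $\delta_{\ii,m}(f)$ be the maximum of
$m \cdot c$ over the exponents $c$ of $f(y_\ii(t))$.

\begin{lemma}\label{lem:frob}
Let $\delta_1,\ldots,\delta_r$ be degree functions of the form
$\delta_{\ii,m}$, with varying $\ii$ and $m$. Then every weight space
$V \subseteq \KK[C]$ has a basis adapted to all of them.
\end{lemma}

\begin{proof}
The space $V$ is of finite dimension. For $c \in \ZZ^r$, let $V_c \subseteq V$
be defined by the conditions $\delta_j \le c_j$. We claim that for all $c$ and
$k$ one has
\begin{equation}\label{eq:reg}
V_c \ \cap \ \sum_{j<k} V_{c+e_k-e_j} \ = \ \sum_{j<k} V_{c-e_j}.
\end{equation}
Only finitely many subspaces $V_c$ occur. They are defined over $\QQ$ by the
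vanishing of certain coefficients in the charts. So it suffices to
verify~\eqref{eq:reg} over $\FF_p$ for large $p$.

There, define $\varphi(f)$ by requiring that the Cartier operator maps
$f\omega$ to $\varphi(f)\omega$. In every chart, $\varphi$ sends $t^c$ to
$t^{c/p}$ if $p$ divides $c$, and to zero otherwise. Thus $\varphi$ divides
weights by $p$, and we have $\varphi(f^p) = f$ and
$\delta_j(\varphi(f)) \le \delta_j(f)/p$. Writing
$f\omega = f\Delta^{p-1}dz/\Delta^p$ shows that $\varphi$ preserves
$\FF_p[C]$. Now let $g \in V_c$ be a sum of elements
$g_j \in V_{c+e_k-e_j}$, where $j<k$. Then
$$
g \ = \ \sum_{j<k} \varphi(g^{p-1}g_j),
\qquad
\delta_i(\varphi(g^{p-1}g_j)) \ \le \ c_i + \frac{(e_k-e_j)_i}{p}.
$$
Since degrees are integers, the $j$-th summand lies in $V_{c-e_j}$. This
proves~\eqref{eq:reg}.

The claim says that $Z_1,\ldots,Z_r$ is a regular sequence on the finitely
generated graded $\KK[Z_1,\ldots,Z_r]$-module $\bigoplus V_cZ^c$. Hence this
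module has a homogeneous basis. Setting all $Z_j = 1$, we obtain a basis of $V$
containing a basis of each $V_c$.
\end{proof}

\begin{lemma}\label{lem:arcs}
Fix $\ii$ and dominant coweights $\lambda_1,\ldots,\lambda_N$, and define
$m \in \ZZ^N$ by
$m_k := \bangle{\alpha_{i_k},\lambda_k + \ldots + \lambda_N}$.
\begin{enumerate}
\item[(i)]
The monomials in $z_1,\ldots,z_N$ are adapted to $\delta_{\ii,m}$, and
$\delta_{\ii,m}(z_k)$ depends linearly on $(\lambda_1,\ldots,\lambda_N)$.
\item[(ii)]
If $\lambda_\ell = \lambda$ and all other $\lambda_k$ vanish, then
$\delta_{\ii,m} = \delta_{w,\lambda}$ holds with
$w = s_{i_\ell} \cdots s_{i_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of these degree functions is the pole order at $\tau = 0$ along an arc in
$G/B$ with generic parameters. Suppose that one parameter is a generic element
$g$ of a connected group, and that $h(\tau)$ is an element of this group which
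is regular at $\tau = 0$ and depends only on the other parameters. Then
replacing $g$ with $h(\tau)g$ or $gh(\tau)$ does not change the pole order,
because this substitution is an isomorphism at the generic point of
$\tau = 0$. We say that $g$ \emph{absorbs} $h(\tau)$. Note that for dominant
$\lambda$, the elements $\tau^\lambda b\tau^{-\lambda}$ with $b \in B$ and
$\tau^{-\lambda}u\tau^\lambda$ with $u \in U^-$ are regular at $\tau = 0$.

For~(i), let $p_k$ be generic in the minimal parabolic subgroup of
$\alpha_{i_k}$ and consider the arc
$$
\tau^{\lambda_1 + \ldots + \lambda_N} \,
p_1\tau^{-\lambda_1} \, p_2\tau^{-\lambda_2} \cdots p_N\tau^{-\lambda_N}B.
$$
Write $p_1 = y_{i_1}(-c_1)b$ with $b \in B$, move $b$ past $\tau^{-\lambda_1}$
and let $p_2$ absorb it. Continuing, we replace each $p_k$ with
$y_{i_k}(-c_k)$. The result is the arc $t_k = \tau^{-m_k}c_k$, which defines
$\delta_{\ii,m}$. By the same procedure, we may instead replace each $p_k$ with
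$x_{i_k}(c_k)\dot s_{i_k}$. Moving the torus elements to the right then gives
an arc $z_k = \tau^{n_k}c_k$, where $n_k$ is linear in
$(\lambda_1,\ldots,\lambda_N)$. This proves~(i).

For~(ii), write $w_0 = vv'$ with $v = w^{-1}$. Both degree functions are given
by an arc $\tau^\lambda y^{-1}\tau^{-\lambda}q$, where $y$ is generic in
$U^- \cap BwB$. The point $q$ is generic in $G/B$ for $\delta_{w,\lambda}$, and
generic in $Bv'B/B$ for $\delta_{\ii,m}$. We have $y^{-1} = n\dot vb$ with
$b \in B$ and $n$ generic in $U_v := U \cap \dot vU^-\dot v^{-1}$. In both cases
$q$ is generic in a $B$-invariant set, so $b$ is absorbed and we are left with
$$
\tau^\lambda \, n \, \dot v \, \tau^{-\lambda}q.
$$
A generic point of $G/B$ has the form $uq'$, where $u$ is generic in
$\dot v^{-1}U_v\dot v \subseteq U^-$ and $q'$ is generic in $Bv'B/B$. Moving
$u$ to the left produces the element
$\dot v\tau^{-\lambda}u\tau^\lambda\dot v^{-1}$ of $U_v$, which is absorbed by
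$n$. Thus the two degree functions agree.
\end{proof}

Given $\ii$, define $m^{(1)},\ldots,m^{(N)} \in \ZZ^N$ by letting
$m^{(\ell)} \cdot c$ be the sum of all $c_k$ with $k \le \ell$ and
$i_k = i_\ell$. We call a function $f$ \emph{pointed with exponent} $a$ if $a$
is an exponent of $f(y_\ii(t))$ at which all the $m^{(\ell)}$ attain their
maximum. Then $a$ is the lexicographically largest exponent. Products of
pointed functions are pointed.

\begin{lemma}\label{lem:pointed}
Let $w = s_{i_\ell} \cdots s_{i_1}$. If $f$ is pointed with exponent $a$, then
$\delta_{w,\lambda}(f) =
\bangle{a_1\alpha_{i_1} + \ldots + a_\ell\alpha_{i_\ell},\lambda}$. Any family
of pointed functions with pairwise different exponents is adapted to
$\delta_{w,\lambda}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arcs}~(ii), we have $\delta_{w,\lambda} = \delta_{\ii,m}$
with a nonnegative combination $m$ of $m^{(1)},\ldots,m^{(N)}$. This gives the
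formula. In a linear combination, consider the members of maximal degree, and
among their exponents the lexicographically largest. The corresponding monomial
occurs in no other member and hence does not cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Fix a weight space $V' \subseteq \KK[U^-]$. For large $e$, the space
$\Delta^eV'$ lies in a weight space $V$ of $\KK[C]$. Set
$m^{(0)} := m^{(1)} + \ldots + m^{(N)}$. Lemma~\ref{lem:frob} gives a basis of
$V$ which, for every $\ii$, is adapted to the $\delta_{\ii,m}$ with
$m = -e_N, m^{(0)}, m^{(1)}, \ldots, m^{(N)}$.

In a first step, we show that for each $\ii$ the basis elements $g$ are pointed
with pairwise different exponents. Clearly, we have
$$
\delta_{\ii,m^{(0)}}(g) \ \le \ \sum_{\ell = 1}^N \delta_{\ii,m^{(\ell)}}(g).
$$
The sum of the values of a degree function over an adapted basis of $V$ does
not depend on that basis. The vector $m^{(\ell)}$ arises in
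Lemma~\ref{lem:arcs} by taking the fundamental coweight
$\lambda_\ell = \varpi_{i_\ell}^\vee$ and all other $\lambda_k = 0$. By
part~(i) of that lemma, the monomials in $z$ lying in $V$ are adapted to all
degree functions in the above inequality, and for them equality holds. Hence
equality holds for each $g$, which means that $g$ is pointed. The initial form
of $g$ with respect to $m^{(0)}$ is then a single term. So adaptedness to
$\delta_{\ii,m^{(0)}}$ forces the exponents to be pairwise different.

Next we return to $V'$. The components of $U^- \setminus U^\circ$ are the
closures of the sets $U^- \cap Bs_iw_0B$. Each of them is dominated by the
hyperplane $t_N = 0$ under some $y_\ii$. Thus $g \in V$ lies in $\Delta^eV'$ if
and only if $\delta_{\ii,-e_N}(g) \le \delta_{\ii,-e_N}(\Delta^e)$ holds for
all $\ii$. Consequently, a part of our basis spans $\Delta^eV'$. Dividing by
$\Delta^e$, we obtain a basis of $V'$ whose members are pointed with pairwise
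different exponents for every $\ii$.

Finally, we label this basis. For each word, the lexicographically largest
exponent defines a complete flag in $V'$. Both our basis and $\cB \cap V'$ are
compatible with all these flags. For two words, the pairs of leading exponents
occurring in a compatible basis are determined by the dimensions of the
intersections of the two flags. Hence, if we label our basis by $\cB \cap V'$
such that~(i) holds for one word, then it holds for all words.
Lemma~\ref{lem:pointed} now gives~(ii).
\end{proof}

\section{Proof of Theorem~\ref{mainthm1}}\label{sec:proof1}

We first identify the valuations of Proposition~\ref{prop:cox} for $X = G/P$.
Then we obtain the algebras $\cA$ for all $\lambda$ by base change from one
finitely generated algebra.

Let $Q^+ \supseteq B$ and $Q^- \supseteq U^-$ be the opposite parabolic
subgroups defined by $\lambda$, and $L$ their intersection. Each component $F$
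of the fixed point set is an orbit $LwP/P$. The sets of points with limit in
$F$ at $0$ and at $\infty$ are the orbits $X_F^+ = Q^+F$ and $X_F^- = Q^-F$.

Let $F$ be different from the source and the sink. The open set
$\Omega := \dot wU^-P/P$ is a free orbit of a unipotent group spanned by root
subgroups. Ordering these by the sign of $\lambda$, we write the points of
$\Omega$ as
$$
n^-(y) \, n^+(x) \, n^0(z) \, wP,
$$
where $n^0(z) \in L$ and the other two factors lie in the unipotent radicals of
$Q^-$ and $Q^+$. This makes $\Omega$ a linear chart. We regard $\KK(X)$ as a
subfield of $\KK(U^-)$ via $u \mapsto uP$.

\begin{lemma}\label{lem:vF}
The valuation $v_\Omega$ is $L$-invariant, depends only on $F$, and equals
$-\delta_{w,\lambda}$ on $\KK(X)$.
\end{lemma}

\begin{proof}
Let $v$ be the order at $\tau = 0$ along the arc $g\tau^\lambda q$, where
$g \in Q^-$ and $q \in X_F^+$ are generic. It is $L$-invariant and depends only
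on $F$. We have $X_F^+ = L \cdot BwP/P$, and $U^-(B \cap L)$ is dense in $Q^-$.
Since $L$ commutes with $\tau^\lambda$, we may as well take $g$ generic in
$U^-$ and $q$ generic in $BwP/P$. This shows $v = -\delta_{w,\lambda}$.

The special values $g = n^-(y)$ and $q = n^+(x)n^0(z)wP$ give an arc in
$\Omega$ defining $v_\Omega$. Hence $0 \le v \le v_\Omega$ holds on
$\KK[\Omega]$. On the other hand, a coordinate $x_i$ of weight $a_i > 0$
satisfies
$$
x_i(g\tau^\lambda q) \ = \ \tau^{a_i} \, x_i(\tau^{-\lambda}g\tau^\lambda q).
$$
For $\tau \to 0$, the argument on the right tends to a generic point of
$X_F^+$, which lies in $\Omega$. Thus $v(x_i) \ge a_i$ holds, and we conclude
$v \ge v_\Omega$.
\end{proof}

We write $E_F$ for $E_\Omega$. The following description of the divisors of $Y$
is known for special actions, compare~\cite{Kn,OS}.

\begin{proposition}\label{prop:boundary}
The prime divisors of $Y$ not induced by divisors of $X$ are
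$E_{F_1},\ldots,E_{F_l}$, and these are pairwise different. If two prime
divisors of $X$ induce the same divisor of $Y$, then the fixed point set has a
component of codimension two.
\end{proposition}

\begin{proof}
Consider the chains passing through fixed components $F^0,\ldots,F^{k+1}$,
where $F^0$ is the source and $F^{k+1}$ the sink. The Lie algebras of $Q^+$ and
$Q^-$ span that of $G$, so $X_{F^i}^+$ and $X_{F^{i+1}}^-$ intersect
transversally. The limit maps from these intersections to $F^i$ and $F^{i+1}$
are $L$-equivariant and hence have fibers of constant dimension. Using
$\dim X_F^+ + \dim X_F^- = n + \dim F$, we see that the number of parameters of
such a chain is at most
$$
\sum_{i=0}^k \bigl( \dim X_{F^i}^+ + \dim X_{F^{i+1}}^- - n - 1 \bigr)
\ - \ \sum_{i=1}^k \dim F^i \ = \ n-1-k.
$$
So the chain of a prime divisor $E \subseteq Y$ has $k \le 1$. If $k = 0$, then
its only orbit sweeps out a divisor of $X$, which induces $E$ by
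Lemma~\ref{lem:div}~(i). If $k = 1$, set $F := F^1$. The $L$-translates of
$\Omega$ cover $F$, so Lemmas~\ref{lem:div}~(iii) and~\ref{lem:vF} give
$E = E_F$.

In particular, the chain of $E_F$ consists exactly of the generic orbits of
$X_F^-$ and $X_F^+$, and it determines $F$. By Lemma~\ref{lem:div}~(i), the
divisors of $X$ inducing $E_F$ are the closures of those $X_F^\pm$ which have
codimension one. The codimensions of $X_F^-$ and $X_F^+$ are the numbers of
positive and of negative weights at $F$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm1}]
The Cox ring of $X$ is $R = \bigoplus_\mu R_\mu e^\mu$, where $\mu$ runs
through the dominant characters of $P$ and $R_\mu \subseteq \KK[U^-]$ is the
dual of the simple module of highest weight $\mu$. By the standard presentation
of this module, $R_\mu$ consists of the $f$ such that $f(uy_i(t))$ has degree
at most $\bangle{\mu,\alpha_i^\vee}$ in $t$ for all $i$. This degree is
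$\delta_{s_i,\varpi_i^\vee}(f)$. By Theorem~\ref{thm:basis}, the $f_be^\mu$ with
$(b,\mu)$ admissible form a basis of $R$.

In a first step, we construct the universal algebra. Take variables $Z_{w,i}$
for all $w \in W$ and all $i$, and let $\beta(b)$ be the vector with entries
$\bangle{\beta_w(b),\varpi_i^\vee}$. Set
$$
\cU \ := \ \bigoplus_{(b,\mu) \text{ admissible}}
\KK[Z_{w,i}] \cdot f_be^\mu Z^{\beta(b)} \ \subseteq \ R[Z_{w,i}].
$$
By Theorem~\ref{thm:basis}~(ii), an element $fe^\mu Z^\gamma$ with
$f \in R_\mu$ lies in $\cU$ if and only if
$\delta_{w,\varpi_i^\vee}(f) \le \gamma_{w,i}$ holds for all $w,i$. Hence $\cU$
is a subalgebra. Fix a word $\ii$. The leading exponents of the homogeneous
elements of $\cU$ form the monoid
$$
\Gamma \ := \ \{ (a_\ii(b),\mu,\gamma); \
(b,\mu) \text{ admissible}, \ \gamma \ge \beta(b) \}.
$$
Since $\beta(b)$ is a piecewise linear function of $a_\ii(b)$, this is the set
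of lattice points in a finite union of rational polyhedral cones. Applying
Gordan's lemma to each of them, we see that $\Gamma$ is finitely generated.

Consider a decomposition in $\Gamma$ of the form
$$
(a_\ii(b),\mu,\beta(b)) \ = \
(a_\ii(b'),\mu',\gamma') + (a_\ii(b''),\mu'',\gamma'').
$$
As $\Gamma$ is a monoid, we have
$\beta(b) \le \beta(b') + \beta(b'') \le \gamma' + \gamma'' = \beta(b)$, so
equality holds throughout. Conversely, $a_\ii(b)$ is a linear function of
$\beta(b)$. Therefore, the irreducible elements of $\Gamma$ are the unit
vectors in $\gamma$ and the $(a_\ii(b),\mu,\beta(b))$ with $(b,\mu)$
indecomposable. In particular, there are only finitely many indecomposable
pairs. Each $R_\mu$ is of finite dimension, so induction on the leading
exponent shows that $\cU$ is generated by the $Z_{w,i}$ and the elements
$T_k := f_{b_k}e^{\mu_k}Z^{\beta(b_k)}$.

Choose generators $G_1,\ldots,G_s$ of the ideal of relations which are
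homogeneous with respect to $\mu$, $\gamma$ and the weight. Let $g_i$ arise
from $G_i$ by setting all variables $Z$ equal to one. Since $\cU$ is free over
$\KK[Z_{w,i}]$ on the above basis, this specialization turns $\cU$ into $R$. So
we have $R = \KK[T_1,\ldots,T_r]/\bangle{g_1,\ldots,g_s}$.

In the second step, we fix $\lambda$. By Lemmas~\ref{lem:div}~(ii),
\ref{lem:vF} and Proposition~\ref{prop:boundary}, we may apply
Proposition~\ref{prop:cox} with the valuations given by
$v_j(fe^\mu) = -\delta_{w_j,\lambda}(f)$, and their multiplicities are the
numbers $d_j$ of the introduction. Let $\delta(b) \in \ZZ^l$ have the entries
$\bangle{\beta_{w_j}(b),\lambda}$ and set $S_j := Z_j^{d_j}$. By
Theorem~\ref{thm:basis}~(ii), the algebra of Proposition~\ref{prop:cox} is
\begin{equation}\label{eq:free}
\cA \ = \ \bigoplus_{(b,\mu) \text{ admissible}}
\KK[S_1,\ldots,S_l] \cdot f_be^\mu Z^{\delta(b)}.
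\end{equation}
Thus $\cA' := \cA \otimes_{\KK[S]} \KK[Z_1,\ldots,Z_l]$ is a subalgebra of
$R[Z_1,\ldots,Z_l]$. Comparing bases, we see that it is the base change of
$\cU$ along
$$
Z_{w_j,i} \ \mapsto \ Z_j^{\bangle{\alpha_i,\lambda}},
\qquad
Z_{w,i} \ \mapsto \ 1 \quad \text{for } w \ne w_1,\ldots,w_l.
$$
All monomials of a relation $g_i$ have the same $K$-degree. So their values
under $v_j$ are congruent modulo $d_j$, and the $\eta(\nu)_j$ are integers. By
homogeneity, the base change maps $G_i$ to the product of $\tilde g_i$ and a
monomial in $Z_1,\ldots,Z_l$. As $\cA'$ is integral, the $\tilde g_i$ vanish in
$\cA'$ and hence generate its ideal of relations. Since $\KK[Z]$ is faithfully
flat over $\KK[S]$, they also generate the ideal of relations of $\cA$.

Proposition~\ref{prop:cox} now shows that $\cR(Y)$ is a Veronese subalgebra of
the ring presented in the theorem. Under the final assumptions of the theorem,
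Lemma~\ref{lem:div}~(i) and Proposition~\ref{prop:boundary} verify the
condition for $\cR(Y) = \cA$.
\end{proof}

\begin{corollary}\label{cor:toric}
For every $\KK^*$-action on $G/P$, the ring $\cR(Y)$ has a homogeneous basis
indexed by the lattice points of a rational polyhedral cone, and it degenerates
flatly to the associated monoid algebra. In particular, it is finitely
generated and Cohen--Macaulay.
\end{corollary}

\begin{proof}
By~\eqref{eq:free}, the leading exponents of $\cR(Y)$ are the
$(a_\ii(b),\mu,m)$ with $(b,\mu)$ admissible and $m \ge \delta(b)$ whose degree
lies in the subgroup $\Cl(Y) \subseteq K \oplus \ZZ^l$. As for $\Gamma$, they
form a finitely generated monoid, and it is saturated in the lattice defined by
the degree condition. The passage from leading exponents to a flat degeneration
is Caldero's construction~\cite{Cal}; see also~\cite{AB}. Normal monoid
algebras are Cohen--Macaulay, and this property passes to the general fiber.
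\end{proof}

\section{Proof of Theorem~\ref{mainthm2}}\label{sec:proof2}

In the minuscule case, the standard monomials can take the place of the basis
of Theorem~\ref{thm:basis}. We recall the combinatorics from~\cite{Pro,Ste}.
The minuscule module has a basis of weight vectors $v_I$ indexed by the order
ideals $I \subseteq \Lambda$, where $v_\emptyset$ is the highest one. The
$i$-th lowering operator has square zero. It maps $v_I$ to a nonzero multiple
of $v_{I \cup \{h\}}$ if an element $h$ with label $\alpha_i$ can be added to
the ideal $I$, and to zero otherwise. The elements with a given label form a
chain. The labels along a linear extension of an ideal $J$ give a reduced
expression $w = s_{i_\ell} \cdots s_{i_1}$ with $wP = [v_J]$.

Let $p_I$ be the dual coordinates. The \emph{standard monomials}
$p_{I_1} \cdots p_{I_d}$, where $I_1 \subseteq \ldots \subseteq I_d$, form a
basis of $\cR(X)$. For incomparable $I,I'$, the straightening relation
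expresses $p_Ip_{I'}$ by standard monomials whose smaller index is properly
contained in both $I$ and $I'$, see~\cite{Ses}.

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Fix $j$. Choose a linear extension of $\Lambda$ beginning with $J_j$, and
complete its sequence of labels to a reduced word $\ii$ of $w_0$. The first
variables $t_k$ then correspond to the elements of $\Lambda$. We take $w_j$ to
be the element given by the initial segment $J_j$; by Lemma~\ref{lem:vF},
another representative changes $v_j$ only by a linear function of the degree
and leads to the same relations.

Every monomial of $p_I(y_\ii(t)v_\emptyset)$ is squarefree and involves as many
variables of each label as $I$ has elements of that label. The monomial
$\prod_{h \in I} t_h$ occurs, and it uses the earliest variables of each label.
Hence $p_I$ is pointed, and its exponent is the indicator vector of $I$. A
chain of ideals of given length is determined by the sum of its indicator
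vectors. By Lemma~\ref{lem:pointed}, the standard monomials of each degree are
adapted to $\delta_{w_j,\lambda}$, and $\delta_{w_j,\lambda}(p_I) = A_{jI}$.

This holds for all $j$. Thus $\cA$ is the free $\KK[S]$-module on the standard
monomials in the elements $T_I := p_IZ^{A_{*I}}$. Let $g$ be a straightening
relation. Then $\tilde g$ vanishes in $\cA$. By adaptedness, its nonstandard
term $T_IT_{I'}$ is not multiplied by any $S_j$. So the relations $\tilde g$
rewrite every nonstandard monomial in terms of smaller ones for a reverse
lexicographic order. Hence the standard monomials span the quotient of
$\KK[T,S]$ by these relations over $\KK[S]$, and this quotient equals $\cA$.
\end{proof}

\begin{remark}\label{rem:quadric}
The same proof applies to the quadric of dimension $2m-1$, with coordinates
$p_0,\ldots,p_{2m}$ ordered by weight. Take a word beginning with
$1,\ldots,m,\ldots,1$, where $\alpha_m$ is the short simple root. Then the
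$p_k$ are pointed, with the leading monomials
$$
1, \quad t_1, \quad \ldots, \quad t_1 \cdots t_m, \quad
t_1 \cdots t_{m-1}t_m^2, \quad \ldots, \quad
t_1 \cdots t_{m-1}t_m^2t_{m+1} \cdots t_{2m-1}.
$$
The monomials of given degree not divisible by $p_m^2$ have pairwise different
exponents. Hence $\cA$ is defined by the single relation $\tilde g$, where $g$
is the equation of the quadric.
\end{remark}

\begin{example}
Let $\KK^*$ act on $V(T_0T_1 + \ldots + T_6T_7) \subseteq \PP_7$ with the
weights $-3,3,-3,3,-2,2,-1,1$. This action appears at the end of~\cite{BHK} as
one to which the description of the Cox ring given there does not apply. The
poset $\Lambda$ is $h_1 < h_2 < h_3,h_4 < h_5 < h_6$, and the numbers
$\bangle{\alpha_h,\lambda}$ are $0,1,1,3,1,0$. We have $l = 4$, all $d_j$ equal
one, and the $J_j$ are the ideals between $\{h_1,h_2\}$ and
$\{h_1,\ldots,h_4\}$. Theorem~\ref{mainthm2} gives
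$$
\cR(Y) \ = \ \KK[T_0,\ldots,T_7,S_1,\ldots,S_4] \, / \,
\bangle{(T_0T_1 + T_2T_3)S_1S_2S_3S_4 + T_4T_5 + T_6T_7}.
$$
\end{example}

\section{Proof of Theorem~\ref{mainthm3}}\label{sec:proof3}

Both the positive statement and the counterexamples rest on the following
variant of a result of Hausen and S\"u\ss~\cite[Thm.~1.2]{HS}. For the
counterexamples, we use it to pass from the Chow quotient to a blown up
weighted projective plane. Such surfaces were brought into the subject by
Castravet and Tevelev~\cite{CT}.

\begin{lemma}\label{lem:descent}
Let a torus $H$ act on a Mori dream space $V$, and let $Z$ be a normal
projective variety with $\KK(Z) = \KK(V)^H$. If every prime divisor of $Z$ is
induced by a prime divisor of $V$, then $Z$ is a Mori dream space.
\end{lemma}

\begin{proof}
We may assume that $H$ acts effectively. There are a smooth open set
$Z_0 \subseteq Z$ and an invariant open set $V_0 \cong Z_0 \times H$ of $V$. In
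particular, $\Cl(Z)$ is finitely generated. Shrinking $Z_0$, we achieve that
the prime divisors $C_1,\ldots,C_k$ outside $Z_0$ generate $\Cl(Z)$. Number the
prime divisors $D_1,\ldots,D_m$ outside $V_0$ such that for $i \le k$ the
divisor $D_i$ induces $C_i$, say with multiplicity $e_i$. The algebra
$$
\bigoplus_{c \in \ZZ^m} \Gamma(V,\mathcal O(c_1D_1 + \ldots + c_mD_m))
$$
is finitely generated, because $\cR(V)$ is. Take its $H$-invariants, invert the
canonical sections of $D_{k+1},\ldots,D_m$, and pass to the Veronese subalgebra
of the group generated by $e_1D_1,\ldots,e_kD_k$. Each step preserves finite
generation. The result is the direct sum of all
$\Gamma(Z,\mathcal O(c_1C_1 + \ldots + c_kC_k))$, which maps onto $\cR(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm3}]
First assume that the complexity is at most two, and let $E \subseteq Y$ be a
prime divisor. If $E$ is a point, then its cycle has codimension one in $X$. If
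$E$ is a curve, then its cycles have codimension two and their supports vary.
In both cases they sweep out some prime divisor $D \subseteq X$. The rational
map from $X$ to $Y$ sends $D$ dominantly to $E$, so $D$ induces $E$.
Lemma~\ref{lem:descent} shows that $Y$ is a Mori dream space.

The counterexamples are products $X = X_1 \times X_2$. Each $X_i$ carries an
action of a torus $H_i$ with field of invariants $\KK(u_i)$, and $\KK^*$ acts
through $H_i$. The function $u_i$ maps an invariant open set without
$\KK^*$-fixed points onto $\PP_1$. For $c = 0,1,\infty$, there is a linear
chart $\Omega \subseteq X_i$ in which the local parameter $u_i$, $u_i-1$,
$1/u_i$, respectively, is a Laurent monomial. The values of $v_\Omega$ on these
three parameters are
\begin{equation}\label{eq:values}
30, \ 16, \ 30 \quad \text{for } i = 1,
\qquad\qquad
30, \ 105, \ 30 \quad \text{for } i = 2.
\end{equation}

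For~(i), start with $\PP_1 \times \PP_1$ with coordinates $u,z$ of weights
$0,1$. Let $\pi$ be one of the three local parameters. Blowing up successively
$r$ fixed points over $\pi = z = 0$ produces a linear chart with coordinates
$\pi/z^r$ and $z$, in which $v_\Omega(\pi) = r$. Doing this over $0,1,\infty$
gives surfaces $X_i$ satisfying~\eqref{eq:values}. Rational $\KK^*$-surfaces are
Mori dream spaces~\cite{HS}, and hence so is $X$.

For~(ii), take $X_i = X'$, on which $H_i = (\KK^*)^2$ acts by $(sx,sy,s'z)$,
and $u = x/y$. Let $\KK^*$ act with weights $(a,a,b)$, where $0<a<b$. The three
linear charts have the coordinates
$$
(x, \, 1/y, \, 1/z), \qquad (y, \, z, \, (x-y)/z), \qquad (1/x, \, y, \, 1/z).
$$
The values on $u$, $u-1$ and $1/u$ are $a$, $b-a$ and $a$, respectively. So the
weights $(30,30,46)$ and $(30,30,135)$ realize~\eqref{eq:values}. The threefold
$X'$ is spherical under $\mathrm{PGL}_2 \times \KK^*$. It is Fano, because the
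center of the blow-up is cut out by divisors of degree $(1,1,1)$.

In both cases, $H = H_1 \times H_2$ acts on $Y$ with field of invariants
$\KK(t_1,t_2)$, where $t_i := u_i/(u_i-1)$. Consider the toric surface with
torus coordinates $t_1,t_2$ whose rays are generated by $(1,0)$, $(2,-7)$ and
$(-8,15)$. These vectors generate $\ZZ^2$ and satisfy
$$
26 \cdot (1,0) \ + \ 15 \cdot (2,-7) \ + \ 7 \cdot (-8,15) \ = \ 0.
$$
So the surface is $\PP(7,15,26)$. Its blow-up $Z$ at the point $(1,1)$ is not a
Mori dream space, by a theorem of Gonz\'alez and Karu~\cite{GK}. In view of
Lemma~\ref{lem:descent}, it remains to show that every prime divisor of $Z$ is
induced by a divisor of $Y$.

All but three prime divisors of $Z$ are curves on $\PP_1 \times \PP_1$. Each of
these is dominated by an invariant prime divisor of $X$ that is not pointwise
fixed. By Lemma~\ref{lem:div}~(i), it is induced by a divisor of $Y$. For the
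remaining three, we apply Lemma~\ref{lem:div}~(ii) to products $\Omega$ of the
above charts. The restriction of $v_\Omega$ to $\KK(t_1,t_2)$ is the monomial
valuation in the two local parameters with the values~\eqref{eq:values}. The
points $u = 0,1,\infty$ correspond to $t = 0,\infty,1$. Thus the charts over
$(u_1,u_2) = (0,1)$ and $(1,0)$ give the toric valuations
$$
(30,-105) \ = \ 15 \cdot (2,-7), \qquad (-16,30) \ = \ 2 \cdot (-8,15).
$$
The chart over $(\infty,\infty)$ gives $30$ times the order of vanishing at
$t_1 = t_2 = 1$, which belongs to the exceptional curve of $Z$.
\end{proof}

\begin{remark}
In a suitable basis, the rays of any weighted projective plane are generated by
$(1,0)$, $(p,-q)$ and $(-p',q')$ with positive integers $p,q,p',q'$. Hence,
for every weighted projective plane, there is a $\KK^*$-action on the single
variety $X' \times X'$ such that finite generation of $\cR(Y)$ implies finite
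generation of the Cox ring of the blow-up of that plane at a general point.
\end{remark}

\end{document}
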